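\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\di}{div}

\begin{document}
\title[The Dirichlet problem for $p$-elliptic operators]{A short proof of interior regularity and $L^p$ Dirichlet solvability for $p$-elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two main theorems of Dindo\v{s} and Pipher on complex operators $\cL=\di A\nabla+B\cdot\nabla$ with $p$-elliptic $A$: the interior reverse H\"older inequalities, and the solvability of the $L^p$ Dirichlet problem under a small Carleson measure condition. The new step is a pointwise bound for the nontangential maximal function, obtained by averaging the solution over wide, flat slabs. The proof uses no good-$\lambda$ inequality, stopping time or sawtooth domain, and no approximation of the coefficients or of the domain. The cases $p<2$ and $p\ge2$ are treated together.
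\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short, self-contained proof of the theorem of Dindo\v{s} and Pipher \cite{DP} on the $L^p$ Dirichlet problem for complex coefficient operators $\cL=\di A\nabla+B\cdot\nabla$, and of the interior regularity theorem that accompanies it. Both will follow from one inequality, obtained by testing the equation against a truncated power of the solution.

The algebraic hypothesis on $A$ goes back to the work of Cialdea and Maz'ya \cite{CM} on $L^p$ dissipativity. Its strict form was introduced independently in \cite{DP} and by Carbonaro and Dragi\v{c}evi\'c \cite{CD}. For $1<p<\infty$, $p'=p/(p-1)$ and $\alpha,\beta\in\R^n$, put $\cJ_p(\alpha+i\beta)=\alpha/p+i\beta/p'$. A measurable complex matrix $A$ on an open set $\Omega\subset\R^n$, $n\ge2$, is \emph{$p$-elliptic} if there are $\lambda_p,\Lambda>0$ such that, almost everywhere,
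\begin{equation}\label{pell}
\re\langle A\xi,\cJ_p\xi\rangle\ge\lambda_p|\xi|^2,\qquad |A\xi|\le\Lambda|\xi|\qquad\text{for all }\xi\in\C^n.
\end{equation}
Ordinary ellipticity is the case $p=2$. We write $\delta$ for the distance to $\partial\Omega$, and we set $|u|^{p-2}|\nabla u|^2=0$ where $u=0$. The first theorem is interior.

\begin{theorem}\label{T1}
Let $A$ be elliptic, let $p_0=\inf\{p>1: A\text{ is $p$-elliptic}\}$, and let $B$ be measurable with $|B|\le K/\delta$. Let $u\in W^{1,2}_{loc}(\Omega;\C)$ be a weak solution of $\cL u=0$, and let $B_{4r}=B_{4r}(X)\subset\Omega$. Then
\begin{equation}\label{RH}
\Big(\fint_{B_r}|u|^p\Big)^{1/p}\le C\Big(\fint_{B_{2r}}|u|^q\Big)^{1/q}\qquad\text{for }p,q\in\Big(p_0,\frac{p_0'n}{n-2}\Big),
\end{equation}
the right endpoint being $\infty$ if $n=2$. For $p\in(p_0,p_0')$ we have $|u|^{(p-2)/2}u\in W^{1,2}_{loc}(\Omega;\C)$ and
\begin{equation}\label{Cacc}
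r^2\fint_{B_r}|u|^{p-2}|\nabla u|^2\le C\fint_{B_{2r}}|u|^p.
\end{equation}
The constants depend only on $n$, $K$, the exponents and the ellipticity constants in \eqref{pell}.
\end{theorem}

\noindent{\it Remark.} In \cite[Theorem 1.1]{DP} each right-hand side has an additional small term containing the $L^2$ average of $u$. Feneuil, Mayboroda and Zhao \cite{FMZ} showed how to remove it; see also \cite{DPext}.
\medskip

For real coefficients satisfying a Carleson measure condition, the Dirichlet problem was solved for some $p$ in \cite{KP}, and for a prescribed $p$, when the Carleson norm is small, in \cite{DPP}. The next theorem is the complex counterpart of the latter result. Points of $\R^n_+=(0,\infty)\times\R^{n-1}$ are written $X=(t,x)$ or $Y=(s,y)$, the index $0$ refers to the variable $t$, and $W_Y=B_{s/2}(Y)$. The Carleson norm, the averaged nontangential maximal function $\tilde N_{q,a}$ and energy solutions are defined in Sections \ref{S3} and \ref{S4}.

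\begin{theorem}\label{T2}
Let $1<p<\infty$ and let $A$ be $p$-elliptic in $\Omega=\R^n_+$. Suppose that $A_{00}=1$ and that the entries $A_{0j}$ are real and locally Lipschitz. Set
\[
d\mu'(Y)=\sup_{W_Y}\Big[\sum_j|\partial_0A_{0j}|^2+\Big|\sum_j\partial_jA_{0j}\Big|^2+|B|^2\Big]\,s\,dY.
\]
There is $\kappa_0=\kappa_0(n,p,\lambda_p,\Lambda)>0$ such that the following holds when $\|\mu'\|_{\mathcal C}<\kappa_0$. Each $f\in L^p(\R^{n-1})\cap\dot B^{2,2}_{1/2}(\R^{n-1})$ is the datum of a unique energy solution $u$, and for all $a>0$
\begin{equation}\label{main}
\|\tilde N_{p,a}u\|_p+\|\tilde N_{2,a}u\|_p\le C\|f\|_p,\qquad C=C(n,p,\lambda_p,\Lambda,a).
\end{equation}
For every $f\in L^p(\R^{n-1})$ there is a weak solution $u$ satisfying \eqref{main} and
\begin{equation}\label{bv}
\lim_{\Gamma_a(x)\ni Y\to(0,x)}\ \fint_{W_Y}|u-f(x)|=0\qquad\text{for a.e. }x\in\R^{n-1}.
\end{equation}
\end{theorem}

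This contains \cite[Theorem 1.2]{DP}, where the full gradient $\nabla A$ must also satisfy a Carleson condition and the constants depend on its norm. That only the row $A_{0j}$ needs any regularity was discovered in \cite{FMZ}, for operators without drift.

We know of two earlier proofs, and both rest on a comparison between $\tilde N$ and a $p$-adapted square function. In \cite{DP} it is derived from a good-$\lambda$ inequality and from a theorem on elliptic systems \cite{DHM}. That theorem is proved with a family of stopping time Lipschitz graphs, a method descending from \cite{KKPT}; see also the survey \cite{DPsur}. To know that the quantities compared are finite, \cite{DP} smooths the coefficients, works in strips, and extrapolates from $p=2$. The proof in \cite{FMZ} establishes local comparisons on sawtooth domains, together with a separate theory of finiteness. These papers prove more than the two theorems above: we do not recover their estimates for large Carleson norms, nor the results of \cite{FMZ} on higher codimension and on uniqueness outside the energy class.

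Our argument runs as follows. Let $w$ be a truncation of $|u|^{p/2}$, let $g$ be its trace, and let $N$ be its averaged nontangential maximal function. For some $\gamma<2$, the function $w^\gamma$ behaves like a subsolution. Testing with the concave weight $\min(t,T)$ shows that its mean over a ball of radius $R$, at the \emph{low} height $T\approx\theta R$, is bounded by a mean of $g^\gamma$ plus $\theta+\|\mu'\|_{\mathcal C}$ times a mean of $N^\gamma$. Poincar\'e's inequality passes from this wide mean to a mean over a Whitney ball. Its constant is large when $\theta$ is small, but it multiplies only a square function $S_\theta$. The result is
\[
N\le C\,M(g^\gamma)^{1/\gamma}+C(\theta+\|\mu'\|_{\mathcal C})^{1/\gamma}M(N^\gamma)^{1/\gamma}+C_\theta S_\theta,
\]
where $M$ is the Hardy--Littlewood maximal operator. The middle term can be absorbed in $L^2$, and the same test function with $\gamma=2$ controls $S_\theta$. Since $w$ is a Lipschitz function of $u$, finite energy makes all these norms finite once the cones are truncated.

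Several ingredients are borrowed. The $p$-adapted square function, and its estimate by integration by parts against $t$, come from \cite{DPP,DP}. Truncated powers are standard in Moser's method and were used with $p$-ellipticity in, for example, \cite{Eg,EHRT}. Lowering the power of a subsolution so that the maximal theorem applies is a classical device of Hardy space theory \cite{SW}. The normalization of the row $A_{0j}$ in Section \ref{S4} is that of \cite{DHM}; a similar exchange of derivatives appears in \cite{DP}. Besides basic properties of Sobolev functions, we use without proof only the inequalities of Sobolev, Poincar\'e and Hardy, the Lax--Milgram lemma, the maximal theorem, and Carleson's inequality \eqref{Carl}.

For block matrices without drift, $\mu'=0$. We therefore obtain \cite[Corollary 1.3]{DP}, in the stronger form that follows from \cite{FMZ}.

\begin{corollary}
If $\cL=\partial_0^2+\sum_{i,j\ge1}\partial_iA_{ij}\partial_j$ has a $p$-elliptic coefficient matrix, then the conclusions of Theorem \ref{T2} hold.
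\end{corollary}

\section{$p$-ellipticity, truncated powers and interior regularity}\label{S2}

We begin with the range of $p$-ellipticity (cf.\ \cite{CD}). We have
\[
\cJ_p\xi=\tfrac12\xi+\big(\tfrac1p-\tfrac12\big)\bar\xi,\qquad \cJ_{p'}(i\xi)=i\cJ_p\xi.
\]
Thus \eqref{pell} is symmetric in $p$ and $p'$, and $\re\langle A\xi,\cJ_p\xi\rangle$ is an affine function of $1/p$ with slope at most $\Lambda|\xi|^2$ in absolute value. Hence a $p$-elliptic matrix is $q$-elliptic, with the same constants, for every $q$ in the closed interval between $p$ and $p'$. Moreover, an elliptic matrix is $p$-elliptic exactly on the open interval $(p_0,p_0')$, which contains $2$.

Let $A$ be $p$-elliptic. Unless otherwise indicated, $C$ and the constants in $\approx$ depend only on $n,p,\lambda_p,\Lambda$. For $k\ge1$ and $\tau\ge0$ put
\[
m(\tau)=\min(\tau^{p-2},k),\qquad G(\tau)=\Big(2\int_0^\tau\sigma m(\sigma)\,d\sigma\Big)^{1/2},
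\]
with $m(0)$ defined by continuity. Since $(\sigma/\tau)^pm(\tau)\le m(\sigma)\le(\tau/\sigma)m(\tau)$ for $0<\sigma\le\tau$, we have $G^2\approx\tau^2m$. Therefore $G'=\tau m/G\approx m^{1/2}\le k^{1/2}$, and $G$ is Lipschitz. So is the map $z\mapsto m(|z|)z$ on $\C$. As $k\to\infty$, $G(\tau)^2$ increases to $\frac2p\tau^p$.

Given $u\in W^{1,2}_{loc}(\Omega;\C)$, define
\begin{equation}\label{defs}
v=m(|u|)u,\qquad w=G(|u|),\qquad e=m(|u|)^{1/2}|\nabla u|,\qquad F=\re(\bar v\,A\nabla u).
\end{equation}
Then $v,w\in W^{1,2}_{loc}$, and almost everywhere
\begin{gather}
w\nabla w=\re(\bar v\nabla u),\qquad|\nabla w|\le Ce,\qquad|F|+|v||\nabla u|\le Cwe,\label{size}\\
\re\langle A\nabla u,\nabla v\rangle\ge\lambda_pe^2.\label{pos}
\end{gather}
Here \eqref{size} follows from the properties of $G$. To check \eqref{pos}, note that $\nabla u=0$ a.e.\ on $\{u=0\}$, and that $\nabla v=k\nabla u$ a.e.\ on $\{m(|u|)=k\}$, where $2$-ellipticity applies. Elsewhere write $\nabla u=\frac u{|u|}\xi$. Then $\nabla|u|=\re\xi$, so
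\[
\nabla v=|u|^{p-2}\frac u{|u|}\big(\xi+(p-2)\re\xi\big)=p\,|u|^{p-2}\frac u{|u|}\,\cJ_{p'}\xi,
\]
and $p'$-ellipticity applies.

The following lemma is the source of both theorems.

\begin{lemma}\label{key}
There is $\gamma_0\in(1,2)$, depending only on $p,\lambda_p,\Lambda$, with the following property. Let $B\in L^\infty_{loc}(\Omega)$, $\cL u=0$ and $\gamma_0\le\gamma\le2$. Let $\eta,\zeta\ge0$ be Lipschitz functions on $\R^n$ whose supports intersect in a compact subset of $\Omega$. Then
\begin{equation}\label{keyineq}
\frac{\lambda_p}2\int w^{\gamma-2}e^2\,\eta\zeta^2+\int w^{\gamma-2}(F\cdot\nabla\eta)\,\zeta^2\le C\int w^\gamma\big(|B|^2\zeta^2+|\nabla\zeta|^2\big)\eta,
\end{equation}
where the integrands on the left are zero on $\{u=0\}$.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$ and $\rho=(w+\varepsilon)^{\gamma-2}$. This function is bounded, and $w|\nabla\rho|\le C(2-\gamma)\rho e$. As $|v|\le Ck^{1/2}w$, the function $\varphi=v\rho\eta\zeta^2$ belongs to $W^{1,2}$ and has compact support in $\Omega$. Take real parts in $\int\langle A\nabla u,\nabla\varphi\rangle=\int(B\cdot\nabla u)\bar\varphi$ and use \eqref{size} and \eqref{pos}. This gives
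\[
\lambda_p\int\rho e^2\eta\zeta^2+\int\rho(F\cdot\nabla\eta)\zeta^2
\le C(2-\gamma)\int\rho e^2\eta\zeta^2+C\int\rho we\big(|B|\zeta+|\nabla\zeta|\big)\eta\zeta.
\]
Choose $\gamma_0$ so that $C(2-\gamma_0)\le\lambda_p/4$. By Young's inequality and $\rho w^2\le w^\gamma$, the last term is at most $\frac{\lambda_p}4\int\rho e^2\eta\zeta^2$ plus the right side of \eqref{keyineq}. Absorb the two finite terms containing $e^2$ and let $\varepsilon\to0$. The first integral on the left converges by monotone convergence, and the second by dominated convergence, since $\rho|F|\le Cw^{\gamma-1}e\in L^1_{loc}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
In this proof the constants also depend on $K$. Let $p\in(p_0,p_0')$ and $r\le r_1<r_2\le2r$. Take $\gamma=2$, $\eta=1$, and a standard cutoff $\zeta$ between $B_{r_1}$ and $B_{r_2}$. Since $|B|\le K/r$ on $B_{2r}$, Lemma \ref{key} and \eqref{size} give
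\begin{equation}\label{loc}
\int e^2\zeta^2+\int|\nabla(w\zeta)|^2\le\frac C{(r_2-r_1)^2}\int_{B_{r_2}}|u|^p.
\end{equation}
Letting $k\to\infty$ proves \eqref{Cacc}. Put $\chi=n/(n-2)$, or fix any $\chi\in(1,\infty)$ if $n=2$. Sobolev's inequality for $w\zeta$, followed by $k\to\infty$, gives
\begin{equation}\label{step}
\Big(\fint_{B_{r_1}}|u|^{\chi p}\Big)^{1/\chi}\le\frac{C_\chi r^2}{(r_2-r_1)^2}\fint_{B_{r_2}}|u|^p.
\end{equation}

Now let $p,q$ be as in \eqref{RH}. Choose $\ell\in(p_0,p_0')$, and also $\chi$ if $n=2$, so that $\chi\ell\ge p$; take $\ell=2$ if $p\le2$. Apply \eqref{step} with the exponents $q,\chi q,\chi^2q,\dots$ for as long as they are less than $\ell$ (possibly not at all). After H\"older's inequality, apply it once more with the exponent $\ell$. Using equally spaced radii between $2r$ and $r$ in these finitely many steps, we obtain \eqref{RH}.

Finally, let $p\in(p_0,p_0')$. By \eqref{RH} with $q=2$ we have $u\in L^p_{loc}$, so $m(|u|)^{1/2}u\to|u|^{(p-2)/2}u$ in $L^2_{loc}$ as $k\to\infty$. The gradients are at most $Ce$ in size, and so are bounded in $L^2_{loc}$ by \eqref{loc}. Hence the limit is in $W^{1,2}_{loc}$.
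\end{proof}

\section{Nontangential maximal functions and Carleson measures}\label{S3}

\subsection{Nontangential maximal functions}
From now on $\Omega=\R^n_+$. Let $\Delta_r(x)$ be the ball of radius $r$ about $x$ in $\R^{n-1}$, and put
\begin{gather*}
Q_r(x)=(0,r)\times\Delta_r(x),\qquad\Gamma_a(x)=\{(s,y):|y-x|<as\},\\
\tilde N_{q,a}u(x)=\sup_{Y\in\Gamma_a(x)}\Big(\fint_{W_Y}|u|^q\Big)^{1/q}.
\end{gather*}
We write $M$ for the Hardy--Littlewood maximal operator on $\R^{n-1}$ and $M_\gamma h=M(|h|^\gamma)^{1/\gamma}$. The next lemma lets us work with one exponent and one aperture.

\begin{lemma}\label{aperture}
If $u,p,q$ are as in \eqref{RH}, then $\tilde N_{q,a}u\le CM(\tilde N_{p,1}u)$, where $C$ depends on $a$ and on the parameters in Theorem \ref{T1}.
\end{lemma}

\begin{proof}
Let $Y\in\Gamma_a(x)$. Cover $W_Y$ by boundedly many balls $B_{s/8}(Z)$ with $Z=(z_0,z)\in W_Y$. As $z_0>s/2$, we have $B_{s/2}(Z)\subset\Omega$ and $B_{s/4}(Z)\subset W_Z$. By \eqref{RH}, $(\fint_{W_Y}|u|^q)^{1/q}\le C(\fint_{W_Z}|u|^p)^{1/p}$ for one such $Z$. The right side is at most $C\tilde N_{p,1}u$ at every point of $\Delta_{s/2}(z)\subset\Delta_{(a+1)s}(x)$. Average over $\Delta_{s/2}(z)$.
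\end{proof}

For $H>0$ and $0\le w\in L^2_{loc}(\Omega)$ we shall use the truncated maximal function
\begin{equation}\label{defN}
N(x)=\sup\{\tilde w(Y):Y\in\Gamma_1(x),\ s<2H\},\qquad\tilde w(Y)=\Big(\fint_{W_Y}w^2\Big)^{1/2}.
\end{equation}

\subsection{Carleson measures}
The Carleson norm of a measure $\nu\ge0$ on $\Omega$ is $\|\nu\|_{\mathcal C}=\sup_{x,r}\nu(Q_r(x))/|\Delta_r(x)|$. Using half-balls in place of boxes, as in \cite{DP}, gives an equivalent norm. Carleson's inequality \cite[Chapter II, \S2]{St} states that, for lower semicontinuous $\Phi\ge0$,
\begin{equation}\label{Carl}
\iint_\Omega\Phi\,d\nu\le C_n\|\nu\|_{\mathcal C}\int_{\R^{n-1}}\sup_{\Gamma_1(x)}\Phi\;dx.
\end{equation}
We need its usual averaged form. Suprema of coefficients are essential suprema.

\begin{lemma}\label{embed}
Suppose that the measure $\sup_{W_Y}|B|^2\,s\,dY$ has Carleson norm at most $\kappa$. Then $|B|^2\le C\kappa t^{-2}$ almost everywhere. If $0<r\le H$, $0<\gamma\le2$ and $\theta\ge0$, then
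\begin{equation}\label{emb}
\iint_{Q_r(x)}w^\gamma\Big(|B|^2t+\frac\theta r\Big)\le C(\kappa+\theta)\int_{\Delta_{4r}(x)}N^\gamma.
\end{equation}
\end{lemma}

\begin{proof}
If $Y\in B_{t/3}(X)$, then $X\in W_Y$ and $s\approx t$. Integrating over such $Y$ gives $|B(X)|^2t^{n+1}\le C\kappa t^{n-1}$ at Lebesgue points of $B$. If $X\in Q_r(x)$, these $Y$ lie in $Q_{2r}(x)$. So, by Fubini's theorem and H\"older's inequality, the left side of \eqref{emb} is at most
\[
C\iint_{Q_{2r}(x)}\tilde w(Y)^\gamma\Big(\sup_{W_Y}|B|^2\,s+\frac\theta r\Big)dY.
\]
The measure in this integral, restricted to $Q_{2r}(x)$, has Carleson norm at most $\kappa+2\theta$. Apply \eqref{Carl} to $\Phi=\tilde w^\gamma1_{Q_{2r}(x)}$, whose supremum over $\Gamma_1(z)$ is at most $N(z)^\gamma$ and vanishes for $z\notin\Delta_{4r}(x)$.
\end{proof}

\section{Solvability of the $L^p$ Dirichlet problem}\label{S4}

Let $\dot W^{1,2}(\Omega)$ consist of the functions $u\in W^{1,2}_{loc}(\Omega;\C)$ with $\nabla u\in L^2(\Omega)$. We always take a representative that is locally absolutely continuous in $t\in[0,\infty)$ for a.e.\ $x$. Then $u(0,\cdot)$ is the trace of $u$, and $\dot B^{2,2}_{1/2}(\R^{n-1})$ is the space of these traces. An \emph{energy solution} with datum $f$ is a weak solution $u\in\dot W^{1,2}(\Omega)$ of $\cL u=0$ with trace $f$.

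We first simplify the operator of Theorem \ref{T2}. Let $D$ be the real antisymmetric matrix with $D_{0j}=-D_{j0}=A_{0j}$ for $j\ge1$ and all other entries zero. Then $\re\langle D\xi,\cJ_p\xi\rangle=0$, and
\[
\di(D\nabla u)=\sum_{j\ge1}(\partial_0A_{0j})\partial_ju-\Big(\sum_{j\ge1}\partial_jA_{0j}\Big)\partial_0u
\]
for smooth $u$, hence in distributions for $u\in W^{1,2}_{loc}$. Replace $A$ by $A-D$ and add these first order terms to the drift. This changes neither $\cL$ nor $\lambda_p$, and at most doubles $\Lambda$. We may thus assume that
\begin{equation}\label{normal}
(A\nabla u)_0=\partial_tu,\qquad\Big\|\sup_{W_Y}|B|^2\,s\,dY\Big\|_{\mathcal C}\le\kappa:=2\|\mu'\|_{\mathcal C}.
\end{equation}

Energy solutions exist and are unique when $\kappa$ is small, by the standard argument (cf.\ \cite{DPext}). The functions with zero trace form a Hilbert space with norm $\|\nabla\varphi\|_2$, in which $C_0^\infty(\Omega)$ is dense and Hardy's inequality $\|\varphi/t\|_2\le2\|\nabla\varphi\|_2$ holds. For such $\varphi$, Lemma \ref{embed} gives $\iint|B||\nabla u||\varphi|\le C\kappa^{1/2}\|\nabla u\|_2\|\nabla\varphi\|_2$. The form of $\cL$ is therefore bounded and coercive on this space, and the Lax--Milgram lemma applies after subtracting an extension of $f$.

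Through the end of Section \ref{S6}, $u$ is an energy solution with datum $f\in L^p$. Fix $k\ge1$ and $H>0$; \emph{no constant below depends on $k$, $H$ or $\kappa$}. Define $w,e,F$ by \eqref{defs} and $N$ by \eqref{defN}. Since $e\le k^{1/2}|\nabla u|$, both $e$ and $\nabla w$ are in $L^2(\Omega)$. The trace of $w$ is $g=G(|f|)$, and
\[
\|g\|_2^2\le\tfrac2p\|f\|_p^p.
\]
For $0<\theta\le1/2$ we define a truncated $p$-adapted square function by
\[
h=\Big(e^2+\frac{w^2}{(t+H)^2}\Big)\min(t,H),\qquad S_\theta(x)^2=\iint_{\Gamma_{2/\theta}(x)}h\,t^{1-n},\qquad\cE=\iint_\Omega h.
\]
By Fubini's theorem, $\|S_\theta\|_2^2=C_\theta\cE$. Dependence of constants on $\theta$ will always be shown by a subscript.

\begin{proof}[Proof of Theorem \ref{T2}]
Propositions \ref{PS} and \ref{PN} below show that $\cE$ and $\|N\|_2$ are finite and that, with $\gamma=\gamma_0$,
\begin{align}
\cE&\le C\|g\|_2^2+C\kappa\big(\|N\|_2^2+\cE\big),\label{ES}\\
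N&\le CM_\gamma g+C(\kappa+\theta)^{1/\gamma}M_\gamma N+C_\theta S_\theta.\label{EN}
\end{align}
Because $\gamma<2$, the operator $M_\gamma$ is bounded on $L^2$. Take $L^2$ norms in \eqref{EN}, and fix $\theta$ so small that the middle term is at most $\frac12\|N\|_2$ whenever $\kappa\le\theta$. For such $\kappa$ we get $\|N\|_2^2\le C(\|g\|_2^2+\cE)$, and \eqref{ES} becomes $\cE\le C\|g\|_2^2+C\kappa\cE$. If $\kappa$ is small enough, it follows that
\[
\|N\|_2^2+\cE\le C\|g\|_2^2\le C\|f\|_p^p.
\]
As $k$ and $H$ increase to $\infty$, $N^2$ increases to $\frac2p(\tilde N_{p,1}u)^p$. Hence $\|\tilde N_{p,1}u\|_p\le C\|f\|_p$. Since $|B|\le C/t$, Lemma \ref{aperture} and the maximal theorem now give \eqref{main}. General data and \eqref{bv} are treated in the appendix.
\end{proof}

\section{An estimate for the truncated square function}\label{S5}

We apply Lemma \ref{key} with the weight $\min(t,T)$. The resulting inequality is used here with $\gamma=2$, and in the next section with $\gamma=\gamma_0$.

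\begin{lemma}\label{slice}
Let $\gamma_0\le\gamma\le2$ and $0<T\le R$. For balls and boxes with any common center,
\begin{multline}\label{sl}
\int_{\Delta_R}w(T,\cdot)^\gamma+\iint_{Q_R}w^{\gamma-2}e^2\min(t,T)\\
\le C\int_{\Delta_{2R}}g^\gamma+C\iint_{Q_{2R}}w^\gamma\big(|B|^2+R^{-2}\big)\min(t,T).
\end{multline}
\end{lemma}

\begin{proof}
Take the center to be $0$. Let $\psi(\tau)=\min(1,(2-\tau)_+)$ and $0<\sigma<T$, and put
\[
\eta=(\min(t,T)-\sigma)_+,\qquad\zeta=\psi(|t|/R)\,\psi(|x|/R).
\]
By \eqref{normal} and \eqref{size}, $F_0=w\,\partial_tw$. As $\zeta$ does not depend on $t$ for $0\le t\le T$, the second integral in \eqref{keyineq} equals
\[
\iint_{\sigma<t<T}w^{\gamma-1}(\partial_tw)\,\zeta^2=\frac1\gamma\int\big(w(T,x)^\gamma-w(\sigma,x)^\gamma\big)\zeta(0,x)^2\,dx.
\]
Let $\sigma\to0$. We have $\|w(\sigma,\cdot)-g\|_2^2\le\sigma\|\nabla w\|_2^2\to0$, and the other two integrals in \eqref{keyineq} converge monotonically.
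\end{proof}

\begin{proposition}\label{PS}
$\cE$ is finite and satisfies \eqref{ES}.
\end{proposition}

\begin{proof}
We use Hardy's inequality in the form
\begin{equation}\label{Hardy}
\iint_{t>\tau}\frac{w^2}{(t+H)^2}\le\frac2H\|w(\tau,\cdot)\|_2^2+4\iint_{t>\tau}|\partial_tw|^2,\qquad\tau\ge0,
\end{equation}
which follows by integrating $\frac{w^2}{(t+H)^2}\le4|\partial_tw|^2-2\partial_t\frac{w^2}{t+H}$. With $\tau=0$ it shows that $\cE<\infty$.

Take $\gamma=2$ and $T\le H\le R$ in \eqref{sl}, and let $R\to\infty$. On $Q_{2R}$ we have $R^{-2}w^2\min(t,T)\le9h$, so this term tends to zero by dominated convergence. Hence
\[
\sup_{0<T\le H}\|w(T,\cdot)\|_2^2+\iint_\Omega e^2\min(t,H)\le C\|g\|_2^2+C\iint_\Omega w^2|B|^2\min(t,H).
\]
The left side is at least $\cE/C$. Indeed, the part of $\cE$ containing $w^2$ is bounded by the supremum where $t<H$, and by \eqref{Hardy} with $\tau=H$ where $t>H$.

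Split the last integral at height $H$. For $t>H$ we have $|B|^2\le C\kappa(t+H)^{-2}$, so the upper part is at most $C\kappa\cE$. For the lower part, cover $\R^{n-1}$ by balls $\Delta_H(x_i)$ such that the balls $\Delta_{4H}(x_i)$ have bounded overlap. Summing \eqref{emb} with $r=H$ and $\theta=0$ gives the bound $C\kappa\|N\|_2^2$.
\end{proof}

\section{A pointwise bound for the nontangential maximal function}\label{S6}

\begin{proposition}\label{PN}
$N$ belongs to $L^2(\R^{n-1})$ and satisfies \eqref{EN} with $\gamma=\gamma_0$, for every $0<\theta\le1/2$.
\end{proposition}

\begin{proof}
Let $Y=(s,y)\in\Gamma_1(x)$ with $s<2H$. Put $R=s/\theta$ and consider the slab
\[
\Sigma=(s/2,3s/2)\times\Delta_R(x),\qquad W_Y\subset\Sigma\subset\Gamma_{2/\theta}(x).
\]
On $\Sigma$ we have $t\approx s$ and $t<3H$, so
\begin{equation}\label{slabS}
s^{2-n}\iint_\Sigma\big(|\nabla w|^2+H^{-2}w^2\big)\le CS_\theta(x)^2.
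\end{equation}
Let $w_\Sigma$ be the mean of $w$ over $\Sigma$. The slab is convex and has diameter at most $3R$. The triangle inequality and Poincar\'e's inequality therefore give
\begin{equation}\label{Poin}
\tilde w(Y)\le w_\Sigma+\Big(\frac1{|W_Y|}\iint_\Sigma|w-w_\Sigma|^2\Big)^{1/2}\le w_\Sigma+C_\theta S_\theta(x).
\end{equation}
For $t<3H$ we have $w(t,\cdot)\le w^*:=g+\int_0^{3H}|\partial_tw|\,dt$, and $w^*\in L^2$ by the Cauchy--Schwarz inequality. So \eqref{Poin} implies $N\le Mw^*+C_\theta S_\theta$, and $N\in L^2$.

To prove \eqref{EN}, suppose first that $2R>H$. Then $s>\theta H/2$, and \eqref{slabS} gives $\tilde w(Y)\le C_\theta S_\theta(x)$ directly.

Now suppose that $2R\le H$, and let $s/2<T<3s/2$. Then $T\le R$ and
\[
\big(|B|^2+R^{-2}\big)\min(t,T)\le|B|^2t+\frac{3\theta}{2R}.
\]
Apply \eqref{sl}, then \eqref{emb} with $r=2R$, and divide by $|\Delta_R|$:
\[
\fint_{\Delta_R(x)}w(T,\cdot)^\gamma\le C\fint_{\Delta_{2R}(x)}g^\gamma+C(\kappa+\theta)\fint_{\Delta_{8R}(x)}N^\gamma.
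\]
The three balls have comparable radii, so $C$ does not depend on $\theta$. Averaging in $T$ and using H\"older's inequality, we obtain
\[
w_\Sigma\le CM_\gamma g(x)+C(\kappa+\theta)^{1/\gamma}M_\gamma N(x).
\]
Insert this in \eqref{Poin} and take the supremum over $Y$.
\end{proof}

\section{Appendix: Boundary values and general data in $L^p$}

We prove the last assertion of Theorem \ref{T2}. First let $u$ be an energy solution with datum $f$. Then $|u(t,z)-f(z)|\le t^{1/2}U(z)$, where $U(z)=\|\partial_tu(\cdot,z)\|_{L^2(0,\infty)}$ belongs to $L^2(\R^{n-1})$. For $Y\in\Gamma_a(x)$ it follows that
\[
\fint_{W_Y}|u-f(x)|\le C_a\fint_{\Delta_{(a+1)s}(x)}|f-f(x)|+C_as^{1/2}MU(x).
\]
Thus \eqref{bv} holds at every Lebesgue point of $f$ at which $MU$ is finite.

Given $f\in L^p$, choose $f_j\in C_0^\infty(\R^{n-1})$ converging to $f$ in $L^p$, and let $u_j$ be the energy solutions. By \eqref{main},
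\[
\Big(\fint_{W_Y}|u_i-u_j|^q\Big)^{1/q}\le Cs^{-(n-1)/p}\|f_i-f_j\|_p,\qquad q\in\{2,p\}.
\]
So $u_j$ converges in $L^2_{loc}\cap L^p_{loc}$, and by \eqref{Cacc} with exponent $2$ also in $W^{1,2}_{loc}$, to a weak solution $u$. Fatou's lemma gives \eqref{main} for $u$, as well as $\|\tilde N_{p,a}(u-u_j)\|_p\le C_a\|f-f_j\|_p$. For each $j$ and a.e.\ $x$, the upper limit of the averages in \eqref{bv} is at most
\[
\tilde N_{p,a}(u-u_j)(x)+|f(x)-f_j(x)|.
\]
This function tends to zero in $L^p$, which proves \eqref{bv}. \qed

\end{document}
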